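\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Monotone solutions and their limit interface]{$1$D symmetry and failure of minimality\\
for monotone solutions of semilinear PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bounded entire solutions of $\Delta u=W'(u)$ that increase in the vertical direction. In every dimension, and with no assumption on the energy, such a solution is $1$D as soon as one of its two limit phases contains a neighborhood of a point of the vertical axis.

Without a condition on the interface, even minimality fails. For the classical Allen-Cahn equation in large dimension, we construct a monotone solution with the natural energy growth and a flat limit interface, which is not a local minimizer and does not tend to $\pm1$ in the vertical direction.

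For a suitable bistable potential, a non-minimizing monotone solution with the natural energy growth exists already in dimension $9$. By recent classification results, this dimension is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notation}

Points of $\R^n$, $n\ge2$, are written $x=(x',x_n)$, and the direction $e_n$ is called vertical. A potential $W\in C^\infty(\R)$ is \emph{bistable} if it is even, its only critical points are $-1,0,1$, and $W(\pm1)=0$, $W''(\pm1)>0>W''(0)$. All the potentials below are bistable. The classical one is, up to a dilation of the space,
$$W_0(u):=\tfrac12(1-u^2)^2.$$
We call $g$ the solution of $g'=\sqrt{2W(g)}$ with $g(0)=0$, so that $g=\tanh$ when $W=W_0$.

We deal with functions
\begin{equation}\label{PDE}
u\in C^2(\R^n,[-1,1])\quad\mbox{such that}\quad\Delta u=W'(u)\ \mbox{ in }\R^n
\end{equation}
and
\begin{equation}\label{mono}
\partial_nu>0\ \mbox{ in }\R^n.
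\end{equation}
Such a solution is stable, that is, $\int|\nabla\varphi|^2+W''(u)\varphi^2\ge0$ for all $\varphi\in C_0^\infty(\R^n)$. Its limits as $x_n\to-\infty$ and as $x_n\to+\infty$ are solutions in $\R^{n-1}$, denoted by $\underline u$ and $\overline u$ respectively. We set
$${\mathcal E}(u,\Omega):=\int_\Omega\frac{|\nabla u|^2}2+W(u)\,dx,$$
and $u$ is a \emph{local minimizer} if ${\mathcal E}(u,\Omega)\le{\mathcal E}(u+\varphi,\Omega)$ whenever $\Omega$ is bounded and open and $\varphi\in C_0^\infty(\Omega)$. The natural energy bound is
\begin{equation}\label{EB}
{\mathcal E}(u,B_R)\le CR^{n-1}\quad\mbox{for all }R>1.
\end{equation}

Let $u_\eps(x):=u(x/\eps)$. Given a sequence $\eps\to0^+$, the \emph{limit phases} $L_\pm$ are the sets of points of $\R^n$ at which $u_\eps\to\pm1$. Under \eqref{EB}, a subsequence also has a limit varifold (see Section~\ref{S2}). Its support $V$ is the \emph{limit interface}.

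Supersolutions are locally Lipschitz functions satisfying $\Delta U\le W'(U)$ weakly. The minimum of two supersolutions is a supersolution. The symmetric conventions apply to subsolutions.

\section{Introduction}

The study of monotone phase transitions is organized around three properties.

\begin{question}\label{Q}
Let $u$ satisfy \eqref{PDE} and \eqref{mono}. Is it true that
\begin{itemize}
\item[(i)] $\underline u\equiv-1$ and $\overline u\equiv1$,
\item[(ii)] $u$ is a local minimizer,
\item[(iii)] $u$ is $1$D, i.e. $u(x)=g(\omega\cdot x+c)$ for a unit vector $\omega$ and some $c\in\R$?
\end{itemize}
\end{question}

Clearly (iii) implies (i), and (i) implies (ii) by \cite{AAC}. De Giorgi \cite{DG} conjectured (iii) for $n\le8$. This was proved in \cite{GG,AC} for $n\le3$, and in \cite{S} for $n\le8$ assuming (i). For $n\ge9$, property (iii) is false \cite{dPKW,LWW}. However, the example in \cite{dPKW} satisfies (i), and those in \cite{LWW} come from minimization.

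Farina and Valdinoci \cite{FV16} deduced these properties from the shape of the limit interface. Assuming \eqref{EB}, they showed that:
\begin{itemize}
\item if both $L_-$ and $L_+$ meet a vertical cylinder centered at the origin, and their boundaries stay away from its top and its bottom, then (i) and (ii) hold, and so does (iii) when $n\le8$ (Theorem 1.2 there);
\item a one-sided version of this condition gives (iii) when $n\le4$, as does the condition that $V$ does not contain the vertical axis (Theorems 1.3 and 1.9 there).
\end{itemize}

The range $n\le8$ has since been covered by several preprints. The conjecture is proved for $n=4$ in \cite{CFFFS,LLa}. In \cite{LLb}, stable solutions satisfying \eqref{EB} are classified up to dimension $7$, for every bistable $W$. Applied to $\underline u$ and $\overline u$, and combined with \cite{FV11}, this gives (iii) for $n\le8$ under \eqref{EB} alone (see \cite{F26b}). A proof of the full conjecture for $W_0$ is announced in \cite{OAI}. These results are not used in our proofs.
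\medskip

This paper is about the remaining range $n\ge9$. Our first result removes the restriction on the dimension and the energy bound from the theorems of \cite{FV16} quoted above, and it needs only one of the two phases.

\begin{theorem}\label{TA}
Let $n\ge2$ and let $u$ satisfy \eqref{PDE} and \eqref{mono}. Suppose that, along some sequence $\eps\to0^+$, one of the following holds:
\begin{itemize}
\item[(a)] the vertical axis $\R e_n$ contains an interior point of $L_+$ or of $L_-$;
\item[(b)] $u$ satisfies \eqref{EB}, and $V$ is not invariant under vertical translations.
\end{itemize}
Then $u$ has properties {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{theorem}

Each of (a) and (b) is also necessary for (iii). The hypotheses of Theorems 1.2, 1.3, 1.4, 1.8 and 1.9 of \cite{FV16} all imply (a), as their proofs show.

Theorem~\ref{TA} is proved along the classical lines of the Bernstein problem. For monotone \emph{minimizers}, case (b) is Theorem 2.7 of \cite{F26a}. Section 10 of that paper studies monotone solutions satisfying \eqref{EB}, and it may overlap further with Theorem~\ref{TA}.
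\medskip

One would like to drop the condition on the interface altogether, and to prove (i) and (ii) for all monotone solutions in all dimensions. Our main results show that this is impossible. To our knowledge, they give the first negative answers to parts (i) and (ii) of Question~\ref{Q} for a bistable potential.

\begin{theorem}\label{TB}
Let $W=W_0$. There is $n_0$ such that, for every $n\ge n_0$, there exists $u$ satisfying \eqref{PDE}, \eqref{mono} and \eqref{EB} for which:
\begin{itemize}
\item[(i)] neither $\underline u$ nor $\overline u$ is constant,
\item[(ii)] $u$ is not a local minimizer,
\item[(iii)] $u$ is not $1$D, although $\partial L_-=\partial L_+=V=\{x_{n-1}=0\}$.
\end{itemize}
More precisely, with $r:=|(x_1,\dots,x_{n-2})|$ and $z:=x_{n-1}$,
\begin{equation}\label{three}
u(x)=\tanh(z+\ell(r))-\tanh z+\tanh(z-\ell(r))+O(r^{-2})
\end{equation}
as $r\to\infty$, uniformly in $z$ and $x_n$, where $\ell(r)=\log r+O(1)$.
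\end{theorem}

In particular, a flat limit interface does not force symmetry: the word ``non-vertical'' cannot be deleted from Corollary 1.10 of \cite{FV16}.

Within the class of bistable potentials, we reach the whole range of dimensions.

\begin{theorem}\label{TC}
There are bistable potentials $W$, with $\|W-W_0\|_{C^1(\R)}$ arbitrarily small, such that for every $n\ge9$ there exists $u$ satisfying \eqref{PDE}, \eqref{mono} and \eqref{EB} which has none of the properties {\rm(i)}, {\rm(ii)}, {\rm(iii)} of Question~\ref{Q}.
\end{theorem}

Thus, given \cite{LLb}, each of the three properties holds for all bistable $W$ and all monotone solutions satisfying \eqref{EB} if and only if $n\le8$.

Two points are left open. For $W_0$ itself we do not compute $n_0$, and we do not decide (i) and (ii) when $9\le n<n_0$. We also do not know whether \eqref{mono} implies \eqref{EB} in every dimension (Question 7 in \cite{F26b}).
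\medskip

Both examples come from a gap in a family of stable solutions in $\R^{n-1}$, which the monotone solution crosses. The link between gaps and heteroclinic solutions goes back to Bangert \cite{B}, and the passage from $\R^{n-1}$ to $\R^n$ follows the idea of Jerison and Monneau \cite{JM}. In Theorem~\ref{TB}, three layers attract each other, and they cannot merge in a way that is both symmetric and stable. For the reduction of such layers to a Liouville or Toda equation, and for the role of the dimension in their stability, see \cite{AdPW,WW}. In Theorem~\ref{TC}, the interface is modeled on the cone over $S^1\times S^5$, which is minimizing on one side only \cite{Sim,Lin}. The barriers are in the spirit of \cite{PW,LWW}, and the gap is produced by changing $W_0$ near the wells.

Section~\ref{S2} contains the proof of Theorem~\ref{TA}, and Section~\ref{S3} an existence lemma. Theorems~\ref{TB} and~\ref{TC} are proved in Sections~\ref{S4} and~\ref{S5}, which are independent of each other.

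\section{Rigidity and symmetry in every dimension}\label{S2}

We use the following known facts about solutions of \eqref{PDE}.
\begin{itemize}
\item[(F1)] One has $|\nabla u|^2\le2W(u)$, and $R^{1-n}{\mathcal E}(u,B_R)$ is nondecreasing in $R$ \cite{M85,M89}.
\item[(F2)] Under \eqref{EB}, a subsequence of $u_\eps$ has a stationary integral limit varifold. The sets $\{|u_\eps|\le1/2\}$ converge locally in the Hausdorff sense to its support $V$. On each component of $\R^n\setminus V$, $u_\eps$ tends locally uniformly to $1$ or to $-1$ \cite{HT}. By (F1), the varifold is a cone.
\item[(F3)] If moreover $u$ is stable and $n\ge3$, then $V$ is a smooth embedded minimal hypersurface outside a closed set ${\rm sing}\,V$ of dimension at most $n-8$, which is empty if $n\le7$ \cite{TW}.
\item[(F4)] A local minimizer for which some $V$ is a hyperplane is $1$D (\cite{S}; see also Corollary 7 of \cite{FV08}).
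\end{itemize}
The next estimate comes from \cite{AC}.

\begin{lemma}\label{energy}
Let $u$ be a solution in $\{|x'|<R+1\}$ with $|u|\le1$ and $\partial_nu\ge0$, which tends to $1$ as $x_n\to+\infty$. Then
$${\mathcal E}(u,B_R)\le C(n,W)\int_{\partial B_R}(1-u).$$
\end{lemma}

\begin{proof}
Let $u^t:=u(\cdot+te_n)$. By the equation and the interior gradient bound,
$$\frac d{dt}{\mathcal E}(u^t,B_R)=\int_{\partial B_R}\partial_\nu u^t\,\partial_tu^t\ge-C\frac d{dt}\int_{\partial B_R}u^t.$$
Integrate over $t>0$ and use ${\mathcal E}(u^t,B_R)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Adding a dummy variable, we may take $n\ge3$. When $V$ is defined, we put $\Omega_\pm:=L_\pm\setminus V$. By (F2), these are open cones whose union is $\R^n\setminus V$.

We first reduce (a) to (b). By symmetry, let $p\in\R e_n$ be interior to $L_+$. Then $\overline u(0)=1$, so $\overline u\equiv1$ by the strong maximum principle. Lemma~\ref{energy} gives \eqref{EB}, and we pass to a subsequence as in (F2). By (F1) and the same lemma, $\int_{\partial B_R}(1-u)\ge cR^{n-1}$ for $R\ge1$. Hence $u_\eps$ does not tend to $1$ in $L^1(B_1)$, and $\Omega_-\ne\varnothing$. If $V$ were invariant under vertical translations, so would be the cone $\Omega_-$. It would then accumulate at $p$, which is impossible.

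Now assume (b). By \eqref{mono} and (F2),
\begin{equation}\label{up}
\Omega_\pm\pm te_n\subseteq\Omega_\pm\quad\mbox{for all }t>0.
\end{equation}
Let $\nu$ be a local unit normal on the regular part of $V$. If $\nu_n(p)\ne0$, the points $p\pm te_n$ lie outside $V$ for small $t>0$. Since $p\in V$, \eqref{up} forces
\begin{equation}\label{sides}
p\pm te_n\in\Omega_\pm\quad\mbox{for all }t>0.
\end{equation}
So, near any regular point, either $\nu_n\equiv0$, or $V$ separates $\Omega_-$ from $\Omega_+$ and the normal pointing into $\Omega_+$ has $\nu_n\ge0$. Therefore $f:=|\nu_n|$ is smooth on the regular part and solves the Jacobi equation $\Delta_Vf=-|A|^2f$, where $A$ is the second fundamental form.

Being $0$-homogeneous, $f$ is superharmonic on the regular part of $V\cap\partial B_1$. Testing with $(1-f)\chi^2$ gives $\int\chi^2|\nabla f|^2\le4\int|\nabla\chi|^2$ there. By (F3) and the area bounds, the singular set has zero capacity. Hence $f$ is locally constant.

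If $f\equiv0$, stationarity with respect to the fields $\varphi e_n$ says that the weight of the varifold is invariant under vertical translations, against (b). So $f>0$ on some component $M$ of the regular part. Then $A=0$ on $M$, and $M$ is an open subset of a non-vertical hyperplane $P$ through the origin. It is also closed in the connected set $P\setminus{\rm sing}\,V$, so it equals this set. By \eqref{sides}, $V\setminus P\subseteq{\rm sing}\,V+\R e_n$, which is ${\mathcal H}^{n-1}$-negligible. Hence $V=P$ and $\pm e_n\in\Omega_\pm$.

This gives $\overline u(0)=1$ and $\underline u(0)=-1$, and (i) follows from the strong maximum principle. Then (ii) holds by \cite{AAC}, and (iii) by (F4).
\end{proof}

\section{Monotone solutions between two barriers}\label{S3}

\begin{lemma}\label{cyl}
Let $-1\le U^-\le U^+\le1$ be a subsolution and a supersolution in $\R^{n-1}$, invariant under a group $\Gamma\subseteq O(n-1)$. Let $B\subset\R^{n-1}$ be a ball centered at the origin, with $U^-\not\equiv U^+$ on $\partial B$. Then there is a $\Gamma$-invariant solution $u$ in $B\times\R$, with $U^-\le u\le U^+$ and $\partial_nu>0$, whose boundary values are
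$$\beta(x):=\frac{1+\tanh x_n}2\,U^+(x')+\frac{1-\tanh x_n}2\,U^-(x').$$
If $U^-=-U^+\circ\sigma$ for a linear reflection $\sigma$, we can also require $u(\sigma x',-x_n)=-u(x)$.
\end{lemma}

\begin{proof}
Let ${\mathcal K}$ be the set of continuous functions on $\overline B\times\R$ that lie between $U^-$ and $U^+$, are nondecreasing in $x_n$ and have the required symmetries. It is convex, closed under locally uniform convergence, and contains $\beta$. Fix $M>\max_{[-1,1]}|W''|$. For $v\in{\mathcal K}$, let $Tv$ be the bounded solution of $(M-\Delta)Tv=Mv-W'(v)$ with boundary values $\beta$.

The right-hand side is increasing in $v$. So the comparison principle gives $U^-\le Tv\le U^+$ and $Tv(\cdot+te_n)\ge Tv$ for $t>0$. The symmetries are preserved, by uniqueness. By H\"older estimates up to the boundary, $T:{\mathcal K}\to{\mathcal K}$ is continuous with relatively compact image. The Schauder-Tychonoff Theorem gives a fixed point $u$. Since its boundary values depend on $x_n$, the strong maximum principle gives $\partial_nu>0$.
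\end{proof}

These solutions are stable. As $B$ invades $\R^{n-1}$, any vertical translates of them subconverge to a stable solution $u$ of \eqref{PDE} with $\partial_nu\ge0$. By the strong maximum principle,
\begin{equation}\label{alt}
\mbox{either \eqref{mono} holds, or $u(x)=v(x')$ with $v$ a stable solution in $\R^{n-1}$.}
\end{equation}
In both constructions, the task is to find barriers that exclude the second case.

\section{Failure of minimality for the classical potential}\label{S4}

Here $W=W_0$ and $n=m+2$, with $m$ large. We work with functions of $(r,z)$ on $\R^m\times\R$, where $r$ is the radial variable of $\R^m$. On them,
$$\Delta=D+\partial_z^2,\qquad D:=\partial_r^2+\frac{m-1}r\,\partial_r.$$

\subsection{Choice of the constants}

The following subsolutions express the attraction between two layers.

\begin{lemma}\label{sub}
There are absolute constants $\eta,\kappa,\kappa_1\in(0,\frac1{10})$, $a_0\ge2$, $s_0>2$, and a smooth function $\Phi\ge0$ vanishing on $(-\infty,1]$, with
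\begin{equation}\label{Phi}
\Phi(s)\ge16\eta+100(s^2-4)\quad\mbox{for }s\ge2,
\end{equation}
such that the following holds for large $m$. Given $r_0>0$ and $a\ge a_0$, put
$$e^{2f(r)}:=a+\frac{r_0^2}m\Phi\Big(\frac r{r_0}\Big),\qquad Y:=\frac{e^{-2z}}4+e^{2(z-f)},\qquad H:=\frac{Y-1}{Y+1},$$
and $v_a:=H-\kappa e^{-2f}$. Then $\Delta v_a>W'(v_a)$ at each point where $r\le s_0r_0$ or $v_a\ge1-\kappa_1$.
\end{lemma}

\begin{proof}
From $Y_{zz}=4Y$ and $Y_z^2=4Y^2-4e^{-2f}$ we get
$$H_{zz}-W'(H)=2e^{-2f}(1-H)^3.$$
Let $\gamma:=e^{2f}(|Df|+f'^2)$. Then $|DH|\le C_0(1-H)\gamma e^{-2f}$ and $|De^{-2f}|\le4\gamma e^{-4f}$, with $C_0$ absolute. Take $\kappa:=1/128$. Since $W''(H)\ge4-12(1-H)$, we have $2(1-H)^3+\kappa W''(H)\ge3\kappa$. Hence
\begin{equation}\label{slack}
e^{2f}\big(\Delta v_a-W'(v_a)\big)\ge3\kappa-C_0(1-H)\gamma-C(1+\gamma)/a.
\end{equation}
Choose $\Phi$ on $(-\infty,2]$ with $|\Phi''|<\kappa/(2C_0)$ and $\Phi(2)>0$. Fix a small $\eta<\Phi(2)/16$, and extend $\Phi$ smoothly so that \eqref{Phi} holds and $\Phi''$ is bounded. The strict bound on $|\Phi''|$ persists up to some $s_0>2$. As $\Phi\ge0$, we have $\Phi'^2\le2\Phi\sup|\Phi''|$, and so
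$$\gamma(r)\le\frac12\sup_{s\le r/r_0}|\Phi''(s)|+\frac Cm.$$
Thus $\gamma\le C$ everywhere, and $\gamma\le\kappa/(2C_0)$ for $r\le s_0r_0$. The claim follows from \eqref{slack}, with $a_0$ large and $\kappa_1$ small.
\end{proof}

Define $z_0$ by $e^{2z_0}=3a_0$. Then
\begin{equation}\label{z0}
v_{a_0}(r_0,z_0)>0.
\end{equation}

\begin{lemma}\label{2D}
There is an absolute constant $K\ge1$ with the following property. If $v(r,z)$ is a stable solution in $\R^{m+1}$, odd in $z$ and with $|v|\le1$, then $v(r,z_0)\ne0$ for all $r\ge Km$.
\end{lemma}

\begin{proof}
Otherwise there are such solutions $v_j$ in $\R^{m_j+1}$, with $v_j(r_j,z_0)=0$ and $m_j/r_j\to0$. The weights $(1+s/r_j)^{m_j-1}$ tend to $1$ in $C^1_{\rm loc}$. So $v_j(r_j+s,z)$ subconverges to a stable solution in $\R^2$, which is odd in $z$ and vanishes at $(0,z_0)$. Bounded stable solutions in $\R^2$ are $\pm1$ or of the form $g(\omega\cdot x+c)$, see \cite{BCN,GG}. By oddness the limit is $\pm g(z)$, a contradiction.
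\end{proof}

From now on $r_0:=Km$ and $r_1:=2r_0$. The constants $c$, $C$ do not depend on $m$, and $o(1)$ tends to zero as $m\to\infty$, uniformly in $(r,z)$.

\subsection{Three layers outside a cylinder}

Let $G_\ell(z):=g(z+\ell)-g(z)+g(z-\ell)$. This function is odd, with values in $(-1,1)$.

\begin{lemma}\label{ext}
For large $m$ there are a function $\ell(r)$ and a solution $U(r,z)$ in $\{r\ge r_1\}$, odd in $z$ and with $|U|\le1$, such that $y:=e^{2\ell}$ satisfies
\begin{equation}\label{y}
\frac{cr^2}m\le y\le\frac{\eta r_1^2+25(r^2-r_1^2)}m,\qquad0\le\ell'\le\frac Cr,\qquad|D\ell|\le\frac Cy,
\end{equation}
and $|U-G_{\ell(r)}|\le C/y$.
\end{lemma}

\begin{proof}
Given a continuous $\mu:[r_1,\infty)\to[47,49]$, let $y=e^{2\ell}$ solve
$$Dy=\mu,\qquad y(r_1)=\eta r_1^2/m,\qquad y'(r_1)=0.$$
Then $y'$ lies between $47$ and $49$ times $\frac rm(1-(r_1/r)^m)$, and $D\ell=\mu/(2y)-2\ell'^2$. This gives \eqref{y}. In particular $y\ge cm$ and $\ell'^2=o(1)/y$.

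Write $G:=G_{\ell(r)}$, $Z:=\partial_\ell G$ and $E:=G_{zz}-W'(G)$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(0,\infty)$ in the variable $z$. The identity $(a+b+c)^3-a^3-b^3-c^3=3(a+b)(b+c)(c+a)$ yields
$$E=\frac{12\sinh^2\ell\,\tanh z}{\cosh^2(z+\ell)\cosh^2(z-\ell)}.$$
Hence $|E|\le C/y$ and $\int|\partial_\ell E|\,dz\le C\ell/y$. By dominated convergence,
\begin{equation}\label{proj}
\|Z\|^2=\tfrac43+o(1),\qquad y\langle E,Z\rangle=-12\int_\R\frac{e^{-2s}\,ds}{\cosh^4s}+o(1)=-32+o(1).
\end{equation}

\emph{The linear problem.} On $Q:=(r_1,\infty)\times(0,\infty)$, with Lebesgue measure and zero boundary values, consider
$${\mathcal L}w:=-Dw-w_{zz}+W''(G)w+\langle w,Z\rangle Z.$$
The operator $-\partial_z^2+W''(g)$ is nonnegative on $\R$, and $0$ is an isolated simple eigenvalue with the even eigenfunction $g'$. It is therefore coercive on odd functions, and it becomes coercive on all functions once the projection on $g'$ is added. A partition of unity in $z$, with transition in $[\ell/3,2\ell/3]$, then shows that ${\mathcal L}$ is uniformly coercive on $H^1_0(Q)$. Here the drift only contributes $-\frac{m-1}2\int w^2/r^2=o(1)\int w^2$.

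Conjugate ${\mathcal L}$ by a weight $e^{-\vartheta|\cdot-X|}$, with $X\in Q$. The drift is bounded and $|Z|\le Ce^{-2|z-\ell|}$, so the bilinear form changes by $O(\vartheta)$. It stays coercive for a small fixed $\vartheta>0$. Also, $(\log y)'=o(1)$. It follows that, for $|F|\le1/y$, the problem ${\mathcal L}w=F$ has a unique bounded solution, whose $H^1$ norm on unit discs is at most $C/y$. By odd reflection in $z$ and local estimates, the same bound holds in $C^{1,1/2}$.

\emph{The nonlinear problem.} We have $DG=(D\ell)Z+\ell'^2\partial_\ell Z=O(1/y)$. By contraction, the equation
\begin{equation}\label{w}
{\mathcal L}w=DG+E-N(w),\qquad N(w):=6Gw^2+2w^3,
\end{equation}
has a unique solution with $|w|\le C/y$, and its local $C^{1,1/2}$ norms are $O(1/y)$. With $p(r):=\langle w,Z\rangle$, the function $U:=G+w$ satisfies $\Delta U-W'(U)=pZ$.

Multiply \eqref{w} by $Z$, integrate in $z$, and use $Z_{zz}-W''(G)Z=\partial_\ell E$. We find
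\begin{equation}\label{p}
-Dp+\|Z\|^2p=A\,D\ell+\langle E,Z\rangle+{\mathcal R},
\end{equation}
where $A:=\|Z\|^2-\langle w,\partial_\ell Z\rangle=\frac43+o(1)$ and
$${\mathcal R}:=\ell'^2\big(\langle\partial_\ell Z,Z\rangle-\langle w,\partial_\ell^2Z\rangle\big)-2\ell'\langle w_r,\partial_\ell Z\rangle+\langle w,\partial_\ell E\rangle-\langle N(w),Z\rangle.$$
Note that ${\mathcal R}=o(1)/y$. The right-hand side of \eqref{p} equals $A(\mu-\tilde\mu)/(2y)$, where, by \eqref{proj},
$$\tilde\mu:=4y\ell'^2-2y\big(\langle E,Z\rangle+{\mathcal R}\big)/A=48+o(1).$$
The functions $\tilde\mu$ are locally equi-H\"older. By the uniqueness of $w$, the map $\mu\mapsto\tilde\mu$ is continuous for locally uniform convergence. So it has a fixed point, by the Schauder-Tychonoff Theorem.

For this $\mu$ we have $Dp=\|Z\|^2p$ and $p(r_1)=p(\infty)=0$, whence $p\equiv0$. The odd extension of $U$ is thus a bounded solution. It equals $G$ on $\{r=r_1\}$, so $|U|\le1$ by the maximum principle.
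\end{proof}

\subsection{Global barriers}

\begin{lemma}\label{bar}
For large $m$ there is a supersolution $U^+(r,z)$ in $\R^{m+1}$ such that, with $U^-(r,z):=-U^+(r,-z)$:
\begin{itemize}
\item[(a)] $-1\le U^-\le U^+\le1$, and $U^+(r,0)>0$ for large $r$;
\item[(b)] $|U^\pm-G_{\ell(r)}|\le C/y$ for $r\ge r_3:=r_1+\sqrt m$;
\item[(c)] $U^-\ge3/4$ for $z\ge C_m+\log(1+r)$, where $C_m$ depends on $m$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The outer piece.} Let $P:=g'(z+\ell)+g'(z)+g'(z-\ell)$ and
$$\beta:=\frac{m^2}{r^2},\qquad\delta:=\delta_0\Big(\frac{r_1}r\Big)^{(m-2)/2},\qquad\varphi:=\delta\Big(P+\frac\beta{48}\Big).$$
We have $D\delta=-\frac{(m-2)^2}{4r^2}\delta$, $D(\delta\beta)\le0$ and $1/y\le C\beta/m$. By \eqref{y},
$$D(\delta P)=\delta\beta\big(-P/4+O(1/m)\big).$$
If $g_i$ is any of the three summands of $G$, then $|G-g_i|\,|g_i'|\le C/y$. Hence $P_{zz}-W''(U)P=O(1/y)$. Finally $1-|G|\le P$, so that $W''(U)\ge3-12P$. Altogether,
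$$\Delta(U+\varphi)-W'(U+\varphi)\le\delta\beta\Big(-\frac1{16}+\frac Cm\Big)+C\delta^2.$$
Since $\delta\le4K^2\delta_0\beta$, we can fix $\delta_0>0$, independent of $m$, so that $U+\varphi$ is a supersolution in $\{r>r_1\}$.

Put $\Lambda:=\ell(r_1)=\frac12\log m+O(1)$, $T:=\Lambda^{1/4}$, $r_2:=r_1+T$ and $q:=1/\Lambda$. Then
\begin{equation}\label{match1}
U=G_\Lambda+o(q)\ \mbox{ for }r_1\le r\le r_2,\qquad\varphi(r_1,\cdot)\ge c,\qquad\varphi(r_2,\cdot)\le Ce^{-cT}=o(q).
\end{equation}

\emph{The inner piece.} For $r\le r_2$, with $\alpha:=T/\Lambda$, let
\begin{align*}
\psi_1&:=\sqrt{1-\alpha^2}\,(z+\Lambda)+\alpha(r_2-r),\\
\psi_2&:=\varrho-\sqrt{T^2+\Lambda^2/4},\qquad\varrho:=\sqrt{(r_2+T-r)^2+(z-\Lambda/2)^2}.
\end{align*}
Both functions have unit gradient and decrease in $r$. Moreover,
$$\Delta\psi_1=-\alpha\frac{m-1}r\le-\frac{cT}\Lambda,\qquad\Delta\psi_2=\frac1\varrho\Big(1-\frac{m-1}r(r_2+T-r)\Big)\le-\frac{cT}\varrho.$$
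These inequalities hold weakly across $\{r=0\}$, which has codimension $m$. Thus $\Delta\psi_i\le0$, and $\Delta\psi_i\le-6q$ where $|\psi_i|\le1$. Since $g'<1/2$ outside $[-1,1]$,
$$\Delta g(\psi_i)-W'(g(\psi_i)+q)\le g'(\psi_i)(\Delta\psi_i+6q)-3q\le0.$$
So $S:=\min\{g(\psi_1),g(\psi_2)\}+q$ is a supersolution in $\{r<r_2\}$.

Let $\psi_1^0:=z+\Lambda$ and $\psi_2^0:=|z-\Lambda/2|-\Lambda/2$, so that $\min_ig(\psi_i^0)=G_\Lambda+O(e^{-\Lambda})$. We have
$$\psi_i(r_2,z)=(1+O(\alpha^2))\,\psi_i^0,\qquad\psi_i(r_1,z)=\psi_i(r_2,z)+O(T^2/\Lambda),$$
except when $i=2$ and $|z-\Lambda/2|\le\Lambda/4$, where all three quantities are below $-\Lambda/8$. Since $\alpha^2=o(q)$ and $T^2/\Lambda=o(1)$,
\begin{equation}\label{match2}
S(r_2,\cdot)=G_\Lambda+q+o(q),\qquad S(r_1,\cdot)=G_\Lambda+o(1).
\end{equation}

\emph{Gluing.} By \eqref{match1} and \eqref{match2}, $S<U+\varphi$ at $r=r_1$, and $S>U+\varphi$ at $r=r_2$. Hence
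$$U^+:=\begin{cases}\min\{1,S\}&\mbox{if }r\le r_1,\\ \min\{1,S,U+\varphi\}&\mbox{if }r_1\le r\le r_2,\\ \min\{1,U+\varphi\}&\mbox{if }r\ge r_2\end{cases}$$
is a supersolution. As $S$ decreases in $r$, we have $S\ge G_\Lambda+q/2$. So $U^+\ge G_\Lambda$ for $r\le r_1$, and $U^+\ge U$ for $r\ge r_1$. Both lower bounds are odd in $z$, and (a) follows. For $r\ge r_3$ we have $\varphi\le Ce^{-c\sqrt m}r_1^2/r^2\le C/y$, which gives (b). Finally, (c) follows from $U^+\le g(\psi_1)+q$ for $r\le r_2$ and $U^+\le G+o(1)$ for $r\ge r_2$.
\end{proof}

\subsection{Absence of odd stable solutions, and conclusion}

\begin{lemma}\label{noodd}
For large $m$, no stable solution $v(r,z)$ in $\R^{m+1}$ is odd in $z$ and lies between $U^-$ and $U^+$.
\end{lemma}

\begin{proof}
Let $v$ be such a solution. We compare it with the functions $v_a$ of Lemma~\ref{sub} in $\{z\ge0\}$. On $\{z=0\}$ we have $v_a<0=v$.

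Consider first $r\ge r_3$. Treating $z\le3\ell/4$ and $z\ge3\ell/4$ separately, one checks that
$$Y_G:=\frac{1+G}{1-G}=(1+o(1))\big(e^{-2z}+e^{2(z-\ell)}\big)\ge y^{-1/2}.$$
By \eqref{Phi} and \eqref{y}, $e^{2f}\ge4y$, and so $Y\le Y_G/2$. Therefore
$$v-v_a\ge G-H-\frac Cy\ge\frac{Y_G}{(1+Y_G)^2}-\frac Cy.$$
If $v\le v_a$ at such a point, it follows that $Y_G\ge cy$, and then $v\ge1-C/y>1-\kappa_1$.

Next, Lemma~\ref{bar}(c) implies that $v\to1$ as $z\to+\infty$, locally uniformly in $r$, because $1$ is the only entire solution with values in $[3/4,1]$. So there is a compact set ${\mathcal C}=\{r\le r_3,\ 0\le z\le z_1\}$ such that, for all $a\ge a_0$,
\begin{equation}\label{out}
v>1-\kappa_1\ \mbox{ on }\{z\ge0,\ v\le v_a\}\setminus{\mathcal C}.
\end{equation}
The same estimates give $\liminf(v-v_a)\ge0$ at infinity in $\{z\ge0\}$.

We claim that $v\ge v_a$ on ${\mathcal C}$ implies $v>v_a$ on ${\mathcal C}$. Indeed, at a negative minimum of $v-v_a$, \eqref{out} and Lemma~\ref{sub} would give
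$$0\le\Delta(v-v_a)<W'(v)-W'(v_a)\le0.$$
So $v\ge v_a$ in $\{z\ge0\}$. A contact point in ${\mathcal C}$ gives the same contradiction, since $r_3\le s_0r_0$.

By (F1), $g^{-1}(v)$ is $1$-Lipschitz, so $v\ge-g(z)$ for $z\ge0$. As $a\to\infty$, $v_a\to-g(z+\log2)$ uniformly on ${\mathcal C}$. Hence $v>v_a$ on ${\mathcal C}$ for large $a$, and by the claim this persists down to $a=a_0$. Thus $v\ge v_{a_0}$ in $\{z\ge0\}$, and $v(Km,z_0)>0$ by \eqref{z0}. But $v(r,z_0)\to-g(z_0)<0$ as $r\to\infty$. This contradicts Lemma~\ref{2D}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
Fix $m$ large; constants may now depend on it. Apply Lemma~\ref{cyl} to the barriers of Lemma~\ref{bar}, with $\Gamma=O(m)$ and $\sigma$ the reflection in $z$, and let $B$ invade $\R^{m+1}$. We get a solution with $U^-\le u\le U^+$ and $u(r,-z,-x_n)=-u(r,z,x_n)$. By \eqref{alt} and Lemma~\ref{noodd}, it satisfies \eqref{mono}.

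Lemma~\ref{bar}(b) and \eqref{y} give \eqref{three}. The same expansion holds for $\underline u$ and $\overline u$. So they are not constant, and $u$ is not $1$D. For large $r$ we have $\Delta(u-G)=O(r^{-2})$, hence $\nabla(u-G)=O(r^{-2})$, and the energy density is at most $C(P^2+r^{-4})$. The rest of $B_R$ has volume $O(R^2)$. This proves \eqref{EB}.

By Lemma~\ref{bar}(c), $u_\eps\to\pm1$ locally uniformly in $\{\pm z>0\}$. So $\partial L_\pm=V=\{z=0\}$. By (F4), $u$ is not a local minimizer.
\end{proof}

\section{Failure of minimality in dimension nine}\label{S5}

Here $x\in\R^8=\R^2\times\R^6$. The radial variables of the two factors are $s$ and $t$, and $\rho:=|x|$. ``Invariant'' refers to the group $O(2)\times O(6)$.

\subsection{A potential with a forbidden value}

For $\delta\in(0,1)$, choose a smooth function $F=F_\delta$ on $\R$, positive on $(0,\infty)$ and bounded on $[1,4]$ independently of $\delta$, such that
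$$F(\omega)=4\omega\ \mbox{ outside }(1,4),\qquad F(\omega)=e^{(2-\omega)/\delta}\ \mbox{ on }[2,3],\qquad\int_1^4(F(\omega)-4\omega)\,d\omega=0.$$

\begin{lemma}\label{tail}
If $\delta$ is small, the equation $\Delta\omega=F(\omega)$ has no invariant stable solution $\omega\ge0$ in $\R^8$ with $\omega(0)=2$.
\end{lemma}

\begin{proof}
We first show that any such solution has its minimum at the origin. Write $\omega=h+k$, with $k:=-(4-\Delta)^{-1}(F(\omega)-4\omega)$. Then $k$ and $\nabla k$ are bounded, and $\Delta h=4h$. Being bounded below, $h$ is nonnegative by the maximum principle. Also $h\not\equiv0$, since otherwise $\omega$ would be bounded and $F(\sup\omega)\le0$.

Positive entire solutions of $\Delta h=4h$ are positive superpositions of the functions $e^{2\xi\cdot x}$, $|\xi|=1$, see \cite{CL}. Averaging over the group, we see that $h$ is a power series in $s^2$ and $t^2$ with nonnegative coefficients. Since $\Delta h(0)>0$, one of the two radial variables, which we call $\sigma$, satisfies $\partial_\sigma h\ge c\sigma$. The other one, $\sigma'$, satisfies $\partial_{\sigma'}h\ge0$. Hence $F(\omega)-4\omega$ is supported in $\{\sigma\le C\}$, and $|\nabla k|\le Ce^{-\sigma}$.

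We now argue as in \cite{CC}. Let $r$ be either radial variable, and $j\in\{2,6\}$ the dimension of its factor. Then $\Delta\omega_r=(F'(\omega)+(j-1)r^{-2})\omega_r$. If $\phi$ is the negative part of $\omega_r$, stability with the test function $\phi\chi$ gives
$$(j-1)\int\frac{\phi^2\chi^2}{r^2}\le\int\phi^2|\nabla\chi|^2.$$
If $r=\sigma$, then $\phi$ is bounded and supported in $\{\sigma\le C\}$. Taking $\chi=e^{-\alpha\rho}$ with $\alpha$ small, we get $\phi\equiv0$. If $r=\sigma'$, then $\phi\le Ce^{-\sigma}$. We take $\chi=\min\{1,r^{-\alpha}\}$ with $\frac{j-2}2<\alpha<\sqrt{j-1}$, which is possible for $j=2,6$. Cutting off at $r\sim R$ costs $O(R^{j-2-2\alpha})$, so again $\phi\equiv0$. Thus $\omega\ge2$.

Suppose now that such solutions exist along a sequence $\delta\to0$, and put $w(x):=(2-\omega(\sqrt\delta x))/\delta$. Then $w\le0=w(0)$ and $|\Delta w|\le C(1+|w|)$, uniformly in $\delta$. Also $-\Delta w=e^w$ where $w\ge-1/\delta$. By the Harnack inequality, $w$ subconverges to a stable entire solution of $-\Delta w=e^w$ in $\R^8$. By \cite{F07}, there is no such solution in dimensions $2$ to $9$.
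\end{proof}

Fix such a $\delta$. For small $\tau>0$, set
$$W_\tau(u):=W_0(u)+\tau^2\int_0^{(1-|u|)/\tau}(F(\omega)-4\omega)\,d\omega.$$
This function differs from $W_0$ only where $\tau<1-|u|<4\tau$, and $\|W_\tau-W_0\|_{C^1}\le C\tau$. For $0\le\omega\le1/\tau$,
\begin{equation}\label{Wtau}
-\tau^{-1}W_\tau'(1-\tau\omega)=F(\omega)-6\tau\omega^2+2\tau^2\omega^3.
\end{equation}
In particular, $W_\tau$ is bistable for small $\tau$. From now on $W=W_\tau$.

\begin{lemma}\label{gap}
For small $\tau$, there is no invariant stable solution $v:\R^8\to[-1,1]$ with $v(0)=1-2\tau$.
\end{lemma}

\begin{proof}
The functions $\omega:=(1-v)/\tau\ge0$ would satisfy $|\Delta\omega|\le C\omega$ and $\omega(0)=2$. By the Harnack inequality and \eqref{Wtau}, as $\tau\to0$ they would subconverge to a solution excluded by Lemma~\ref{tail}.
\end{proof}

We need barriers that are uniform in $\tau$. With $b:=-g''/g'$,
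$$\Delta g(\psi)-W'(g(\psi))=g'(\psi)\,{\mathcal M}(\psi),\qquad{\mathcal M}(\psi):=\Delta\psi+b(\psi)(1-|\nabla\psi|^2).$$
Where $W(g)$ is unmodified, $b=2g$. Where $\omega=(1-g)/\tau\in[1,4]$, both $b$ and $-\omega'$ are smooth positive functions of $\omega$, uniformly in $\tau$, by \eqref{Wtau}. So $b$ is odd, it is bounded together with each derivative, and $b(z)\ge c\min\{z,1\}$ for $z\ge0$. Here and below, \emph{constants do not depend on $\tau$}.

Let ${\mathcal A}p:=p''-2bp'$. Suppose that $\phi$ and its derivatives grow at most polynomially, and that $\int_\R\phi\,g'^2=0$. Then ${\mathcal A}p=\phi$ is solved by
\begin{equation}\label{ode}
p(0)=0,\qquad p'(z)=-\frac1{g'(z)^2}\int_z^\infty\phi\,g'^2=\frac1{g'(z)^2}\int_{-\infty}^z\phi\,g'^2.
\end{equation}
By the bounds on $b$, the function $p$ and its derivatives grow at most polynomially, uniformly in $\tau$. If $\phi$ is odd, the integral condition is automatic and $p$ is odd. We set $c_*:=\int z^2g'^2/\int g'^2$.

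\subsection{Minimal hypersurfaces on one side of the cone}

The hypersurface $\Sigma:=\{s=f(t)\}$ is smooth and minimal if
$$\frac{f''}{1+f'^2}+\frac{5f'}t=\frac1f,\qquad f(0)=1,\quad f'(0)=0.$$
Put $\xi:=t/(\sqrt5f)$ and $\eta:=\sqrt5f'$, and let a dot denote $t\,d/dt$. Then
$$\dot\xi=\xi(1-\xi\eta),\qquad\dot\eta=(5+\eta^2)(\xi-\eta).$$
The local solution has $\eta\sim\frac56\xi$ as $t\to0$, so it starts in the region $\{0<\xi^2<\eta<\xi<1\}$. It stays there, because $\dot\eta=0<\dot\xi$ on $\eta=\xi$, while on $\eta=\xi^2$
$$\dot\eta-2\xi\dot\xi=\xi(1-\xi)^2(5+3\xi+\xi^2-\xi^3)>0.$$
Hence $f$ is global and increasing, and $(\xi,\eta)\to(1,1)$. The eigenvalues of the linearization at $(1,1)$ are $-3$ and $-4$, so the convergence has rate $O(t^{-3})$, with all derivatives in $\log t$. In particular, $\Sigma$ is asymptotic to the cone $\{5s^2=t^2\}$. Moreover $\dot\xi\le1-\xi^3\le3(1-\xi)$, so $1-\xi\ge ct^{-3}$ for $t\ge1$.

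Points of $\Sigma$ are denoted by $y$. We write $O_*(|y|^{-j})$ for an invariant smooth function whose $i$-th derivatives are $O(|y|^{-j-i})$ for all $i$. Let $S_j$ be the sum of the $j$-th powers of the principal curvatures, and $J:=\Delta_\Sigma+S_2$. Each $S_j$ is a multiple of $|y|^{-j}$ up to $O_*(|y|^{-j-3})$, and $J|y|^{-1}=2|y|^{-3}+O_*(|y|^{-6})$. The Jacobi field of the dilations satisfies
\begin{equation}\label{Z}
Z:=\frac{f-tf'}{\sqrt{1+f'^2}}=\frac{f\,(1-\xi\eta)}{\sqrt{1+f'^2}}\ge c|y|^{-2},\qquad Z=O_*(|y|^{-2}).
\end{equation}
Let $\sigma$ now be the arclength of the profile curve. Given $\phi=O_*(|y|^{-9/2})$, the function
$$Z(\sigma)\int_\sigma^\infty\frac1{st^5Z^2}\Big(\int_0^{\sigma'}st^5Z\phi\Big)\,d\sigma'$$
is $O_*(|y|^{-5/2})$, and $J$ maps it to $-\phi$. So there are $\zeta>0$ and $h$ with
\begin{equation}\label{hz}
\begin{aligned}
J\zeta&=-|y|^{-9/2},&\zeta&=O_*(|y|^{-5/2}),\\
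Jh&=c_*S_3,&h&={\rm const}\cdot|y|^{-1}+O_*(|y|^{-5/2}).
\end{aligned}
\end{equation}

\subsection{Global barriers, and conclusion}

\begin{lemma}\label{bar9}
There are $\lambda_0$, independent of $\tau$, and invariant functions $U^\pm_\lambda:\R^8\to(-1,1)$, defined for $\lambda\ge\lambda_0$ and continuous in $(\lambda,x)$, such that:
\begin{itemize}
\item[(a)] $U^+_\lambda$ is a supersolution, and $U^-_\lambda$ is a subsolution which is positive somewhere;
\item[(b)] $U^+_\lambda(0)=g(\lambda+1)$, and $U^+_\lambda\to1$ locally uniformly as $\lambda\to\infty$;
\item[(c)] $U^-_{\lambda_0}<U^+_\lambda$ for all $\lambda\ge\lambda_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $d$ be the signed distance from $\lambda\Sigma$, with $d(0)=\lambda$. Put
$$b_0:=\inf_\tau\inf_{z\ge1/2}b(z)>0,\qquad\mu:=\min\{1/3,b_0/4\},\qquad L:=20/\mu.$$
In the tube $\{|d|\le2L\log\rho\}$ we have $\rho\ge\lambda/2$, and we use Fermi coordinates $(y,d)$, with $y\in\lambda\Sigma$. Now $S_j$ and $J$ refer to $\lambda\Sigma$, while $h$ and $\zeta$ stand for $\lambda^{-1}h(y/\lambda)$ and $\lambda^{-5/2}\zeta(y/\lambda)$. The two equations in \eqref{hz} are unchanged. Uniformly in $\lambda$, we have $S_j=O_*(|y|^{-j})$, $h=O_*(|y|^{-1})$ and $\zeta=O_*(|y|^{-5/2})$. We write $\tilde O$ for bounds that hold up to a power of $\log\rho$.

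\emph{An approximate solution.} Let $\Delta_d$ be the Laplacian of the parallel hypersurfaces. With the appropriate sign convention for the curvatures,
$$\Delta=\partial_d^2-\big(S_2d+S_3d^2+S_4d^3+\tilde O(\rho^{-5})\big)\partial_d+\Delta_d.$$
Also $\Delta_dh=\Delta_0h+d\,h_1+\tilde O(\rho^{-5})$, where $h_1=O_*(|y|^{-4})$. For $\iota\in\{-1,0,1\}$, set $z:=d+h+\iota\zeta$ and
$$\Psi^\iota:=z+S_2p_2(z)+S_3p_3(z)+\sum_{i=1}^5a_i(y)q_i(z),$$
with $a_i=O_*(|y|^{-4})$ and profiles $p_2,p_3,q_i$ of polynomial growth. Collecting the terms of order $\rho^{-2}$, $\rho^{-3}$ and $\rho^{-4}$, we obtain
\begin{align*}
{\mathcal M}(\Psi^\iota)={}&S_2({\mathcal A}p_2-z)+\big[S_3({\mathcal A}p_3-z^2)+Jh\big]\\
&+\Big[\sum_ia_i{\mathcal A}q_i+{\mathcal R}\Big]+\iota J\zeta+\tilde O(\rho^{-5}),
\end{align*}
where
$${\mathcal R}:=(2S_3h+h_1)z-S_4z^3+(\Delta_0S_2)p_2-|\nabla h|^2b-S_2^2\big(zp_2'+bp_2'^2+2b'p_2p_2'\big).$$
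By \eqref{ode}, we solve ${\mathcal A}p_2=z$, with $p_2$ odd, and ${\mathcal A}p_3=z^2-c_*$. Then ${\mathcal R}$ is a sum of five terms $a_i(y)\phi_i(z)$, with $a_i=O_*(|y|^{-4})$ and $\phi_i$ odd. This defines the $a_i$, and we solve ${\mathcal A}q_i=-\phi_i$. By \eqref{hz},
\begin{equation}\label{M}
{\mathcal M}(\Psi^\iota)=-\iota|y|^{-9/2}+\tilde O(\rho^{-5}).
\end{equation}
Moreover $\Psi^{-1}<\Psi^0<\Psi^1$, and $\Psi^\iota-d$ and its gradient are $O(1/\rho)$.

\emph{Extension outside the tube.} Let
$$\Pi:=\frac3{2\mu}\log\big(1+\rho^{-5}\cosh\mu d\big),\qquad\theta:=\frac{\rho^{-5}\cosh\mu d}{1+\rho^{-5}\cosh\mu d},\qquad\psi:=\Psi^1+\Pi.$$
With $k:=\frac32\theta\tanh\mu d$, we have
$$\nabla\Pi=k\nabla d+O(\theta/\rho),\qquad\Delta\Pi\le\big(\tfrac32\mu+C/\rho\big)\theta,\qquad|b(\psi)-b(\Psi^1)|\le C\theta.$$
Therefore
$${\mathcal M}(\psi)\le{\mathcal M}(\Psi^1)+\big(\tfrac32\mu+C/\rho\big)\theta-b(\psi)\,k\,(2+k).$$
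If $|d|\le1/\mu$, then $\theta=O(\rho^{-5})$. If $d\ge1/\mu$, or if $d\le-1/\mu$ and $\psi\le-1/2$, then $b(\psi)k(2+k)\ge b_0\theta/2$. In all these cases \eqref{M} gives ${\mathcal M}(\psi)<0$ for large $\lambda$.

The constant $g(-1)$ is a supersolution. So is $g(d+1)$ in $\{d>0\}$, since the distance from a minimal hypersurface is weakly superharmonic off it. In $\{|d|\le L\log\rho\}$, define
$$U^+_\lambda:=\begin{cases}g(\min\{\psi,-1\})&\mbox{if }d\le-2,\\ g(\psi)&\mbox{if }|d|\le2,\\ g(\min\{\psi,d+1\})&\mbox{if }d\ge2.\end{cases}$$
On $\{|d|=L\log\rho\}$ we have $\Pi\ge|d|+2$. So $U^+_\lambda$ extends to a supersolution in $\R^8$, by $g(-1)$ on the negative side and by $g(d+1)$ on the positive side. Symmetrically, $U^-_\lambda$ is built from $\Psi^{-1}-\Pi$, taking the maximum with $1$ for $d\ge2$ and with $d-1$ for $d\le-2$. This proves (a) and (b).

\emph{Ordering.} Let $\chi$ be a cutoff equal to $1$ on $[-L,L]$ and supported in $(-2L,2L)$. Put $\Psi_\lambda:=d+\chi(d/\log\rho)(\Psi^0-d)$ in the tube, and $\Psi_\lambda:=d$ outside. Then $U^-_\lambda<g(\Psi_\lambda)<U^+_\lambda$. So (c) follows if $\Psi_\lambda(x)$ increases with $\lambda$.

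The hypersurfaces $\lambda\Sigma$ move with normal speed $Z=Z(y/\lambda)>0$. Thus $d$ increases with $\lambda$ everywhere. In the tube, at fixed $x$, we have $\partial_\lambda d=Z$ and $|\partial_\lambda y|\le CZ$. Each of the coefficients $h$, $S_2$, $S_3$, $a_i$ has the form
$${\rm const}\cdot|y|^{-j}+\lambda^{-j}\tilde a(y/\lambda),$$
with $j\ge1$ and $\tilde a=O_*(|y|^{-5/2})$ on $\Sigma$. By \eqref{Z}, its derivative in $\lambda$ is $O(\rho^{-1/2})Z$. Hence $\partial_\lambda\Psi_\lambda=(1+\tilde O(\rho^{-1/2}))Z>0$ for large $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Take $\tau$ so small that Lemma~\ref{gap} applies and $\tanh(\lambda_0+1)<1-4\tau$. Then $g(\lambda_0+1)=\tanh(\lambda_0+1)$. Let $u_R$ be given by Lemma~\ref{cyl} in $B_R\times\R\subset\R^9$, with the barriers $U^-_{\lambda_0}$ and $1$. As $x_9\to\pm\infty$, it converges to solutions $v_\pm$ in $B_R$, with $v_+=1$ and $v_-=U^-_{\lambda_0}$ on $\partial B_R$.

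The Pohozaev identity
$$3\int_{B_R}|\nabla v_+|^2+8\int_{B_R}W(v_+)=-\frac R2\int_{\partial B_R}|\nabla v_+|^2$$
gives $v_+\equiv1$. Next, $\max v_-<1$, so $v_-<U^+_\lambda$ for large $\lambda$. As $\lambda$ decreases to $\lambda_0$, Lemma~\ref{bar9}(c) and the strong maximum principle prevent any contact. Hence $v_-(0)<g(\lambda_0+1)<1-2\tau$.

So we can translate $u_R$ vertically to have $u_R(0)=1-2\tau$. As $R\to\infty$, we obtain an invariant solution $u\ge U^-_{\lambda_0}$ in $\R^9$ with $u(0)=1-2\tau$. It satisfies \eqref{mono}, by \eqref{alt} and Lemma~\ref{gap}. It satisfies \eqref{EB}, by Lemma~\ref{energy} applied to $u_R$. For $n>9$, we add dummy horizontal variables.

The profile $\underline u$ is positive somewhere and $\underline u(0)<1$, so it is not constant. Thus (i) and (iii) fail. If $u$ were a local minimizer, so would be $\underline u$, seen as a function on $\R^n$. A blow-down of a nonconstant local minimizer is a nontrivial perimeter-minimizing cone, by \cite{M87} and (F1); see also Theorem 2.1 of \cite{F26a}. Here this cone is the product of $\R^{n-8}$ and an invariant cone of $\R^8$, which is then minimizing as well. Among the invariant conical hypersurfaces $\{s=ct\}$, the only minimal one is $\{5s^2=t^2\}$, the cone over $S^1\times S^5$. This cone is not area-minimizing \cite{Sim} (see also \cite{Lin}). So (ii) fails too.
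\end{proof}

\end{document}
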